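\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\RD}{\mathcal{RD}}
\newcommand{\m}[1]{\boldsymbol{#1}}

\begin{document}

\title{Berger--Tung Region of Totally Positive Gaussian Sources\\ and Its Gap to the Rate Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Berger--Tung region, with arbitrary auxiliary random
variables and any number of encoders, for every Gaussian source whose
inverse covariance matrix has nonpositive off-diagonal entries. The
distortion constraints may be placed on any nonnegative linear
combinations of the sources. Gaussian test channels and time sharing
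exhaust the region. For two encoders this region is known to be the rate
region. We show that for many encoders it is not. When the decoder wants
the average of a positively correlated Gauss--Markov chain of length $L$,
lattice codes can save $\frac12\log L-O(1)$ nats, and no multi-letter
extension of fixed length recovers the saving at high resolution. The gap
is also unbounded under individual distortion constraints. The first
result rests on an entropy-power form of the FKG inequality. The second
exploits the failure of that inequality in dimension two.
\end{abstract}

\section{Introduction}

This paper concerns quadratic Gaussian source coding with $L$ encoders.
Each encoder sees one component of a memoryless Gaussian vector and sends
a message to a common decoder. The decoder must estimate prescribed linear
combinations of the components to within prescribed mean-squared errors.
In the classical version these combinations are the components themselves.

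The standard scheme quantizes each component and then bins the quantizer
outputs. Its performance is described by the Berger--Tung inner
bound~\cite{Berger,Tung}, which involves one auxiliary random variable per
encoder. Wagner, Tavildar, and Viswanath~\cite{WTV}, completing work of
Oohama~\cite{Oohama97}, proved that for $L=2$ the bound is tight and that
Gaussian auxiliaries suffice. Their theorem extends to any nonnegative
combinations of two positively correlated sources. The sign condition is
needed, since lattice codes do better when the decoder wants the
difference of two highly correlated sources~\cite{KP,TVW,Wagner11}.

There is a natural form of this sign condition for any $L$. Call the
source \emph{totally positive} if its inverse covariance matrix has no
positive off-diagonal entry~\cite{KR}, and let the decoder ask only for
nonnegative combinations. Up to changes of sign, this class contains the
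classical two-encoder problem, the CEO problem, and every Gauss--Markov
tree, with or without hidden nodes. It also contains Markov fields with
attractive couplings on arbitrary graphs. One can then ask whether
Gaussian auxiliaries remain optimal within the inner bound, and whether
the inner bound remains tight. We answer both questions.
\begin{enumerate}
\item[(\emph{i})] Gaussian test channels and time sharing exhaust the
Berger--Tung region throughout the class, for every $L$ and at all
distortions.
\item[(\emph{ii})] This region can be smaller than the rate region by an
unbounded margin. This happens for the average of a stationary
Gauss--Markov chain, for the CEO problem with Gauss--Markov noise, and for
the classical problem.
\item[(\emph{iii})] The extremal property in (\emph{i}) does not
tensorize. Auxiliaries that act on two samples at a time already gain an
unbounded amount.
\end{enumerate}
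We do not determine the rate region in the cases where it exceeds the
inner bound.

For $L\ge3$, Gaussian test channels have been proved optimal for the CEO
problem~\cite{Oohama05,PTR} and for trees with one distortion
constraint~\cite{TVW}. They are also sum-rate optimal for symmetric
sources~\cite{WTV} and under sufficient conditions that include low
distortion~\cite{WCW,YZX}. These proofs bound all codes, so by
(\emph{ii}) they cannot extend to the whole class. Whether the optimality
of Gaussian auxiliaries can be proved directly was asked
in~\cite[Section~8.1]{WTV}. Courtade and Jiao~\cite{CJ} and
Courtade~\cite{Courtade} gave direct proofs for two encoders. Theorem~1
below gives one for any number. In the other direction, the Berger--Tung
bound is known to be loose for certain functions of discrete
sources~\cite{KM} and for sources with a common component~\cite{WKA},
while it is tight at low distortion for two finite sources with full
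support~\cite{CSX}. The Gaussian lattice gains in~\cite{KP,TVW,Wagner11}
require the target to cancel a strong component that the sources share.
To our knowledge, no gain was known in the totally positive class.

Our approach to (\emph{i}) is to reveal the sources to the decoder one at
a time and record the entropy power of each as it is revealed. We show
that every conditional covariance is at least what it would be in a
Gaussian model with the same entropy powers. The resulting bound is convex
in the logarithms of those entropy powers. For (\emph{ii}) we pair the
samples into complex numbers and let each encoder rotate its observation
by a slightly different angle. After the rotation, the average of the
sources is a combination of differences between neighbors, and a lattice
code in the style of~\cite{KM,KP} applies.

Section~\ref{sec:form} states the problem and the main result.
Section~\ref{sec:direct} evaluates Gaussian test channels.
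Section~\ref{sec:prelim} contains the comparison inequality, and
Section~\ref{sec:proof} the proof of the main result.
Sections~\ref{sec:sum} and~\ref{sec:indiv} establish the gap, first for a
sum and then for individual constraints. Section~\ref{sec:remarks}
concludes.

Vectors and matrices are in boldface. A subscript $E$ selects the
coordinates in the set $E$, and $\m y_{\le k}$ means $(y_1,\dots,y_k)$.
The symbol $\ge$ between vectors or matrices is entrywise, and $\succeq$
is the semidefinite order. Logarithms are natural.

\section{Problem Formulation and Main Result}
\label{sec:form}

Let $\m y=(y_1,\dots,y_L)$ be zero-mean Gaussian with covariance
$\m K\succ0$, and let $\m y^n$ consist of $n$ independent copies. Put
$\m A=\m K^{-1}$, and let $\m B$ be the matrix with zero diagonal and
entries $B_{ij}=-A_{ij}$ for $i\ne j$. The source is \emph{totally
positive} if $\m B\ge0$. In that case every principal submatrix of $\m A$
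has an entrywise nonnegative inverse, and every subvector of $\m y$ is
again totally positive~\cite{KR}.

Fix target vectors $\m\mu_1,\dots,\m\mu_J$. Encoder $i$ maps $y_i^n$ to
one of at most $e^{nR_i}$ messages. From these messages the decoder must
estimate $\m\mu_j^T\m y^n$ with mean-squared error at most $d_j$ per
sample. Let $\RD^\star$ be the closure of the set of pairs $(\m R,\m d)$
for which this is possible at some block length.

\begin{defn}[$n$-letter Berger--Tung region]
A collection $(t,u_1,\dots,u_L)$ is \emph{admissible} if the following
hold. The variable $t$ is finite-valued and independent of $\m y^n$. Given
$(\m y^n,t)$ the $u_i$ are independent, and the law of $u_i$ depends only
on $(y_i^n,t)$. Finally, $I(\m y^n;\m u|t)<\infty$. The $u_i$ may take
values in any standard Borel spaces. Let $\RD_n$ be the closure of the set
of $(\m R,\m d)$ such that, for some admissible collection,
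\begin{align}
n\sum_{i\in E}R_i&\ge I(\m y_E^n;\m u_E|\m u_{E^c},t)
 &&\text{for all }E\subseteq\{1,\dots,L\},\label{eq:btrate}\\
nd_j&\ge \mathbb E\big\|\m\mu_j^T\m y^n-\mathbb E[\m\mu_j^T\m y^n|\m u,t]\big\|^2
 &&\text{for all }j.\label{eq:btdist}
\end{align}
\end{defn}

The \emph{Berger--Tung region} is $\RD_1$. A \emph{Gaussian test channel}
has $n=1$, constant $t$, and $u_i=\sqrt{\lambda_i}\,y_i+z_i$, where
$\m\lambda\ge0$ and the $z_i$ are independent standard Gaussians. Write
$\m\Lambda$ for the diagonal matrix with entries $\lambda_i$, and
$\m\Lambda_E$ for the same matrix with the entries outside $E$ set to
zero. With $\m D=(\m A+\m\Lambda)^{-1}$, conditions
\eqref{eq:btrate} and \eqref{eq:btdist} become
\begin{equation}
\sum_{i\in E}R_i\ge\frac12\log\frac{|\m A+\m\Lambda|}{|\m A+\m\Lambda_{E^c}|},
\qquad d_j\ge\m\mu_j^T\m D\m\mu_j .
\label{eq:gauss}
\end{equation}
Let $\RD_G$ be the closed convex hull of the pairs that satisfy
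\eqref{eq:gauss} for some $\m\lambda\ge0$.

\begin{theorem}
\label{thm:main}
If the source is totally positive and $\m\mu_j\ge0$ for every $j$, then
\[
\RD_1=\RD_G .
\]
\end{theorem}

The inclusion $\RD_G\subseteq\RD_1$ is immediate. The reverse inclusion is
proved in Sections~\ref{sec:prelim} and~\ref{sec:proof}.
Theorems~\ref{thm:sum} and~\ref{thm:indiv} show that $\RD_1$ can be much
smaller than $\RD^\star$ under the same hypotheses.

\section{Direct Part and Gaussian Test Channels}
\label{sec:direct}

\begin{prop}[Berger--Tung inner bound~\cite{Berger,Tung}]
\label{prop:bt}
For every $n$, $\RD_n\subseteq\RD^\star$.
\end{prop}

This is the finite-alphabet theorem applied to blocks of $n$ samples,
together with the usual quantization of sources and auxiliaries. For a
given admissible collection, the rates
$R_i=\frac1nI(y_i^n;u_i|u_{i+1},\dots,u_L,t)$ satisfy \eqref{eq:btrate},
with equality for the sets $E=\{1,\dots,k\}$. In particular the least sum
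rate is $\frac1nI(\m y^n;\m u|t)$.

We describe $\RD_G$ through its supporting hyperplanes. Fix weights
$\m\alpha\ge0$ on the rates and $\m w\ge0$ on the distortions, and put
$\m W=\sum_jw_j\m\mu_j\m\mu_j^T$. Applying the preceding remark with the
encoders in order of decreasing weight, we find that the minimum of
$\m\alpha^T\m R+\m w^T\m d$ subject to \eqref{eq:gauss} is
\begin{equation}
\Phi(\m\lambda;\m\alpha)=\frac12\int_0^\infty
\log\frac{|\m A+\m\Lambda|}{|\m A+\m\Lambda_{\{i:\alpha_i\le a\}}|}\,da
+\tr(\m W\m D).
\label{eq:phi}
\end{equation}
This formula defines a smooth function of $\m\lambda$ on a neighborhood of
the nonnegative orthant. Its minimizer may lie on the boundary of the
orthant, where some encoders are silent. The next lemma removes that
complication by lowering the weights of the silent encoders.

\begin{lemma}
\label{lem:weights}
Suppose every $\alpha_i$ is positive. Then $\Phi(\cdot\,;\m\alpha)$ has a
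minimizer $\m\lambda^*$ over $\m\lambda\ge0$. Moreover, there is an
$\m\alpha'$ with $0\le\m\alpha'\le\m\alpha$ such that
\[
\Phi(\m\lambda^*;\m\alpha')=\Phi(\m\lambda^*;\m\alpha)
\quad\text{and}\quad
\nabla_{\m\lambda}\Phi(\m\lambda^*;\m\alpha')=0 .
\]
\end{lemma}

\begin{proof}
A minimizer exists because
$\Phi\ge\frac12(\min_i\alpha_i)\log|\m I+\m K\m\Lambda|$. Write
$\m D^{[a]}=(\m A+\m\Lambda_{\{i:\alpha_i\le a\}})^{-1}$. Then
\begin{equation}
\frac{\partial\Phi}{\partial\lambda_i}
=\frac12\int_0^\infty\Big(D_{ii}-1\{\alpha_i\le a\}D^{[a]}_{ii}\Big)da
-(\m D\m W\m D)_{ii}.
\label{eq:deriv}
\end{equation}
At $\m\lambda^*$ this derivative is nonnegative, and it is zero if
$\lambda_i^*>0$.

Now suppose $\lambda^*_i=0$. Changing $\alpha_i$ alters neither
$\Phi(\m\lambda^*;\m\alpha)$ nor any $\m D^{[a]}$. It therefore leaves the
other partial derivatives unchanged. The $i$th derivative is continuous in
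$\alpha_i$. It is nonpositive when $\alpha_i=0$, since
$\m D\preceq\m D^{[a]}$. Hence it vanishes at some
$\alpha_i'\in[0,\alpha_i]$. Make this choice for each silent encoder, and
keep the remaining weights.
\end{proof}

\section{Converse Preliminaries}
\label{sec:prelim}

For an integrable random variable $x\ge0$, let
$\gm[x]=\exp\mathbb E\log x$ be its geometric mean, which may be zero. The
geometric mean is monotone and multiplicative. We also use
\begin{equation}
\gm[x+x']\ge\gm[x]+\gm[x'],\qquad
\mathbb Ex\ge\gm\big[\mathbb E[x|\mathcal F]\big]\ge\gm[x].
\label{eq:gm}
\end{equation}
The first inequality follows from
$\gm[x/(x+x')]+\gm[x'/(x+x')]\le1$, and the others are instances of
Jensen's inequality.

We start in one dimension, with a quantitative form of the fact that
increasing functions are positively correlated. The use of a monotone map
from a Gaussian follows Rioul's proof of the entropy power
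inequality~\cite{Rioul}.

\begin{lemma}
\label{lem:oneD}
Let $x$ be a real random variable with finite variance and finite
differential entropy. Let $g_1,g_2$ be nondecreasing $C^1$ functions with
$g_i(x)^2$ and $g_i'(x)$ integrable. Then
\[
\Cov\big(g_1(x),g_2(x)\big)\ge\frac{e^{2h(x)}}{2\pi e}\,
\gm[g_1'(x)]\,\gm[g_2'(x)].
\]
\end{lemma}

\begin{proof}
Write $x=T(\xi)$, where $\xi$ is standard Gaussian with density $\varphi$
and $T$ is nondecreasing. If $p$ is the density of $x$, then
$p(T(a))T'(a)=\varphi(a)$ for almost every $a$. Thus
$\mathbb E\log T'(\xi)=h(x)-h(\xi)$.

Put $F_i=g_i\circ T$ and
$\kappa(a,b)=\Cov(1\{\xi>a\},1\{\xi>b\})\ge0$. Hoeffding's covariance
formula gives
\[
\Cov(F_1(\xi),F_2(\xi))=\iint\kappa\,dF_1\,dF_2
\ge\iint\kappa(a,b)F_1'(a)F_2'(b)\,da\,db,
\]
where we have dropped the singular parts of the measures $dF_i$. Since
$\int\kappa(a,b)\,db=\Cov(1\{\xi>a\},\xi)=\varphi(a)$, the kernel $\kappa$
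is a probability density with standard Gaussian marginals. By Jensen's
inequality the last integral is at least
$\gm[F_1'(\xi)]\gm[F_2'(\xi)]$. Finally,
$\gm[F_i'(\xi)]=\gm[g_i'(x)]\,e^{h(x)}/\sqrt{2\pi e}$.
\end{proof}

Next we define the Gaussian model used for comparison. For the rest of
this section the source is totally positive. Let $\m e_k$ be the $k$th
unit vector and $\m b_k$ the $k$th column of $\m B$. Given positive
numbers $\m s=(s_1,\dots,s_L)$, set $\m G^{(L)}=0$ and, for
$k=L,\dots,1$,
\begin{equation}
\m v_k=\m e_k+\m G^{(k)}\m b_k,\qquad
\m G^{(k-1)}=\m G^{(k)}+s_k\m v_k\m v_k^T .
\label{eq:rec}
\end{equation}
The matrix $\m G^{(k)}$ is positive semidefinite and vanishes on its first
$k$ rows and columns. Its entries are polynomials in $\m s$ with
nonnegative coefficients.

Let $\m A_k$ and $\m P_k$ be the leading $k\times k$ blocks of $\m A$ and
of $\m B\m G^{(k)}\m B$. For a $k\times k$ matrix $\m P\ge0$, define
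\[
\Psi_k(\m P)=\sum_{m\ge1}\frac1m\tr\big((\m A_k^{-1}\m P)^m\big)\in[0,\infty].
\]
Because $\m A_k^{-1}\ge0$, this function is nondecreasing in each entry of
$\m P$. If $0\preceq\m P\prec\m A_k$, it equals
$\log|\m A_k|-\log|\m A_k-\m P|$. Finally, let
\begin{equation}
r_k(\m s)=\frac12\Big[\Psi_k(\m P_k)-\log|\m A_k|-\sum_{i\le k}\log s_i\Big].
\label{eq:rk}
\end{equation}
A monomial with a nonnegative coefficient is a convex function of
$(\log s_1,\dots,\log s_L)$. Hence so are $r_k$ and every entry of
$\m G^{(0)}$.

These quantities describe Gaussian test channels exactly.

\begin{lemma}
\label{lem:param}
On a neighborhood of the orthant $\m\lambda\ge0$ there is a smooth map
$\m\lambda\mapsto\m s$ with nonsingular Jacobian such that
\[
\m G^{(0)}=(\m A+\m\Lambda)^{-1},\qquad
r_k(\m s)=\frac12\log\frac{|\m A+\m\Lambda|}{|\m A+\m\Lambda_{\{k+1,\dots,L\}}|}
\quad\text{for all }k.
\]
\end{lemma}

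\begin{proof}
Take the neighborhood on which $\m A+\m\Lambda_E\succ0$ for all $E$. For
$k=L,\dots,1$ define
$1/s_k=A_{kk}+\lambda_k-\m b_k^T\m G^{(k)}\m b_k$. By induction,
\eqref{eq:rec} is then the formula for the inverse of a bordered matrix.
Thus the nonzero block of $\m G^{(k)}$ is the inverse of the trailing
$(L-k)\times(L-k)$ block of $\m A+\m\Lambda$, and it has determinant
$\prod_{i>k}s_i$. Taking a Schur complement gives
$\m A_k-\m P_k\succ0$ and
\[
|\m A+\m\Lambda_{\{k+1,\dots,L\}}|=|\m A_k-\m P_k|\prod_{i>k}s_i^{-1}.
\]
This yields the formula for $r_k$. Since $\m G^{(k)}$ depends only on
$\lambda_{k+1},\dots,\lambda_L$, the map
$\m\lambda\mapsto(1/s_k)_k$ has a triangular Jacobian with unit diagonal.
\end{proof}

\section{Proof of the Main Result}
\label{sec:proof}

The following comparison carries the weight of the proof. Its induction is
the one that underlies the FKG inequality~\cite{FKG}, with
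Lemma~\ref{lem:oneD} supplying a sharp lower bound at each step.

\begin{lemma}
\label{lem:compare}
Let the source be totally positive and let $(t,\m u)$ be admissible with
$n=1$. Define
\[
s_k=\frac1{2\pi e}\exp\big(2h(y_k|\m y_{<k},\m u,t)\big).
\]
Then
\begin{enumerate}
\item[(a)] $\mathbb E\,\Cov(\m y|\m y_{\le k},\m u,t)\ge\m G^{(k)}(\m s)$
for $0\le k\le L$;
\item[(b)] $I(\m y_{\le k};\m u_{\le k}|\m u_{>k},t)\ge r_k(\m s)$ for
$1\le k\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $s_k$ is finite and positive, because $h(\m y|\m u,t)>-\infty$. Since
$I(y_i;u_i|t)<\infty$, the law of $u_i$ given $(y_i,t)$ has a density with
respect to its law given $t$. Denote this density by $f_i(y_i)$,
suppressing its dependence on $(u_i,t)$.

Let $\mathcal F_k$ be generated by $(\m y_{\le k},\m u,t)$, and put
$T=\{k+1,\dots,L\}$. Given $\mathcal F_k$, the vector $\m y_T$ has density
proportional to
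\begin{equation}
\exp\Big(-\tfrac12\m y_T^T\m A_{TT}\m y_T+\sum_{i\le k<j}B_{ij}y_iy_j\Big)
\prod_{j>k}f_j(y_j).
\label{eq:post}
\end{equation}
For almost every $(\m u,t)$, the integral of \eqref{eq:post} is finite for
every linear term in the exponent. Indeed, its average over independent
$u_j$ is a finite Gaussian integral, and the set of linear terms with a
finite integral is convex. So \eqref{eq:post} defines a law for every
$\m y_{\le k}$. The resulting mean $\m m^{(k)}$ and covariance
$\m C^{(k)}$ of $\m y$ are smooth in $\m y_{\le k}$, and
\begin{equation}
\frac{\partial\m m^{(k)}}{\partial y_k}=\m e_k+\m C^{(k)}\m b_k .
\label{eq:slope}
\end{equation}
The law of total covariance reads
\begin{equation}
\m C^{(k-1)}=\mathbb E[\m C^{(k)}|\mathcal F_{k-1}]
+\Cov(\m m^{(k)}|\mathcal F_{k-1}).
\label{eq:total}
\end{equation}

\emph{Part (a).} We show by downward induction on $k$ that
$\m C^{(k)}\ge0$ for every $\m y_{\le k}$, and that
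\begin{equation}
\gm[C^{(k)}_{jl}]\ge G^{(k)}_{jl}\quad\text{for all }j,l.
\label{eq:induct}
\end{equation}
By \eqref{eq:gm} this implies (a). Both claims are trivial for $k=L$.

Assume they hold for $k$. By \eqref{eq:slope}, each coordinate of
$\m m^{(k)}$ is nondecreasing in $y_k$. Given $\mathcal F_{k-1}$, the
vector $\m m^{(k)}$ is a function of $y_k$ alone. Both terms in
\eqref{eq:total} are therefore entrywise nonnegative, which is the first
claim.

Write $m_j'$ for the $j$th coordinate of \eqref{eq:slope}. From
\eqref{eq:gm} and \eqref{eq:induct} we get $\gm[m_j']\ge(\m v_k)_j$. Let
$N_k$ be the entropy power of the conditional law of $y_k$ given
$\mathcal F_{k-1}$, so that $\gm[N_k]=s_k$. Lemma~\ref{lem:oneD}, applied
to this conditional law, gives almost surely
\[
\Cov(m_j^{(k)},m_l^{(k)}|\mathcal F_{k-1})\ge
N_k\exp\mathbb E[\log m_j'+\log m_l'\,|\,\mathcal F_{k-1}].
\]
The right side has geometric mean $s_k\gm[m_j']\gm[m_l']$. Taking
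geometric means in \eqref{eq:total} and using \eqref{eq:gm}, we obtain
\[
\gm[C^{(k-1)}_{jl}]\ge G^{(k)}_{jl}+s_k(\m v_k)_j(\m v_k)_l=G^{(k-1)}_{jl}.
\]

\emph{Part (b).} Let $E=\{1,\dots,k\}$. The mutual information equals
\begin{equation}
h(\m y_E|\m u_T,t)-\frac12\sum_{i\le k}\log(2\pi es_i).
\label{eq:mi}
\end{equation}
Note that \eqref{eq:post} does not involve $\m u_E$. The density of
$\m y_E$ given $(\m u_T,t)$ is smooth and positive, and its score is
\[
-\m A_k\m y_E+\m B_{ET}\m m^{(k)}_T
=-\m K_{EE}^{-1}\m y_E+\m B_{ET}\big(\m m_T^{(k)}-\mathbb E[\m y_T|\m y_E]\big).
\]
Here we used
$\m K_{EE}^{-1}=\m A_k-\m B_{ET}\m A_{TT}^{-1}\m B_{TE}$. The two terms on
the right are uncorrelated. The vector in parentheses has covariance
$\m A_{TT}^{-1}-\mathbb E\m C^{(k)}_{TT}$. So the Fisher information
matrix, averaged over $(\m u_T,t)$, is
\[
\m A_k-\bar{\m P}\succeq\m K_{EE}^{-1}\succ0,
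\qquad\text{where }
\bar{\m P}=\m B_{ET}\,\mathbb E[\m C^{(k)}_{TT}]\,\m B_{TE}.
\]

Stam's inequality states that a $k$-dimensional density with Fisher
information matrix $\m J$ has entropy at least
$\frac12\log((2\pi e)^k/|\m J|)$~\cite{DCT}. Together with the concavity
of the log-determinant, it gives
\[
h(\m y_E|\m u_T,t)\ge\frac k2\log(2\pi e)
+\frac12\big[\Psi_k(\bar{\m P})-\log|\m A_k|\big].
\]
By part (a), $\bar{\m P}\ge\m P_k$, and so
$\Psi_k(\bar{\m P})\ge\Psi_k(\m P_k)$. Substituting into \eqref{eq:mi}
proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\RD_G$ is closed, convex, and closed under increasing any
coordinate. A point outside it can thus be strictly separated from it by
nonnegative weights $(\m\alpha,\m w)$. Since the rates are nonnegative, we
may increase $\m\alpha$ slightly and assume that every $\alpha_i$ is
positive. It therefore suffices to prove
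\begin{equation}
\m\alpha^T\m R+\m w^T\m d\ge\Phi(\m\lambda^*;\m\alpha)
\label{eq:goal}
\end{equation}
whenever $(\m R,\m d)$ satisfies \eqref{eq:btrate} and \eqref{eq:btdist}
with $n=1$. Here $\m\lambda^*$ is the minimizer in
Lemma~\ref{lem:weights}.

Let $\m\alpha'$ be as in that lemma. Relabel the encoders so that
$\alpha_1'\ge\dots\ge\alpha_L'$, and put $\alpha_{L+1}'=0$. Define
\[
F(\m s)=\sum_{k=1}^L(\alpha_k'-\alpha_{k+1}')\,r_k(\m s)
+\tr\big(\m W\m G^{(0)}(\m s)\big),
\]
omitting the terms with zero coefficient. Since $\m W\ge0$, the function
$F$ is convex in $(\log s_1,\dots,\log s_L)$.

By Lemma~\ref{lem:param}, $F(\m s(\m\lambda))=\Phi(\m\lambda;\m\alpha')$
near $\m\lambda^*$, and $\m s(\cdot)$ is a local diffeomorphism there. By
Lemma~\ref{lem:weights}, the point $\m s^*=\m s(\m\lambda^*)$ is then
stationary for $F$. Hence it is a global minimizer, and
$F(\m s^*)=\Phi(\m\lambda^*;\m\alpha)$.

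Now take $\m s$ from Lemma~\ref{lem:compare}. Part (b) gives
$\sum_{i\le k}R_i\ge r_k(\m s)$. Part (a) with $k=0$ gives
$d_j\ge\m\mu_j^T\m G^{(0)}(\m s)\m\mu_j$, because $\m\mu_j\ge0$. Thus
\[
\m\alpha^T\m R+\m w^T\m d\ge\m\alpha'^T\m R+\m w^T\m d\ge F(\m s)\ge F(\m s^*),
\]
which is \eqref{eq:goal}.
\end{proof}

\subsection{Reprise}

Any choice of auxiliaries determines $L$ entropy powers. The Gaussian
model with the same entropy powers has smaller covariances and smaller
rate bounds. That model need not be a test channel, since it may have some
$\lambda_i<0$. But the cost is convex over all such models, and after the
weights of the silent encoders are lowered, the best true test channel is
a stationary point. The argument used only the first-order conditions at
$\m\lambda^*$. So every point satisfying those conditions is a global
minimizer of $\Phi$.

For $L=2$, with unit variances and correlation $\rho\ge0$, we have
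$B_{12}=b=\rho/(1-\rho^2)$. Lemma~\ref{lem:compare} gives $d_1\ge s_1$ and
$d_2\ge s_2+b^2s_1s_2^2$. Hence
\[
R_1+R_2\ge\frac12\log\frac{1-\rho^2}{s_1s_2}
\ge\frac12\log\frac{(1-\rho^2)\big(1+\sqrt{1+4b^2d_1d_2}\big)}{2d_1d_2},
\]
which is the sum-rate expression of~\cite{WTV}.

\section{The $\m\mu$-sum Problem with Many Sources}
\label{sec:sum}

Suppose now that there is one target $\m\mu$, with no zero entry. Let
$R^\star(d)$ and $R^{(n)}(d)$ be the least sum rates at distortion $d$ in
$\RD^\star$ and $\RD_n$. Define
\[
R^\circ(d)=\frac12\log|\m K|+\frac12\sum_{i=1}^L\log\frac{L\mu_i^2}{d}.
\]

\begin{cor}
\label{cor:asym}
If the source is totally positive and $\m\mu\ge0$, then
$R^{(1)}(d)\ge R^\circ(d)$ for all $d>0$.
\end{cor}

\begin{proof}
By \eqref{eq:rec}, $\m G^{(0)}\ge\mathrm{diag}(\m s)$.
Lemma~\ref{lem:compare} then gives $d\ge\sum_i\mu_i^2s_i$ and
$\sum_iR_i\ge\frac12\log(|\m K|/\prod_is_i)$. Now apply the
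arithmetic-geometric mean inequality.
\end{proof}

\subsection{Main Result}

\begin{theorem}
\label{thm:sum}
Let $K_{ij}=\rho^{|i-j|}$ with $\rho=1-1/L$, and let
$\m\mu=(1/L,\dots,1/L)$.
\begin{enumerate}
\item[(a)] For every $n$,
\[
\liminf_{d\to0}\big[R^{(n)}(d)-R^\star(d)\big]
\ge\frac12\log\frac{L^2}{42.5\,(L+20)} .
\]
The right side is positive for $L\ge58$.
\item[(b)] There are distortions $d_L$ such that, as $L\to\infty$,
\[
R^{(1)}(d_L)-R^{(2)}(d_L)\ge\frac12\log\frac{L}{\log L}-O(1).
\]
\end{enumerate}
\end{theorem}

This source has a tridiagonal inverse covariance matrix with negative
entries next to the diagonal, so it is totally positive. The proof
combines two lemmas, both valid for any $\m K\succ0$. The first says that
a fixed number of letters is of no help at high resolution. It is in the
spirit of the asymptotics of Zamir and Berger~\cite{ZB}, and it is proved
in Appendix~\ref{app:fixed}.

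\begin{lemma}
\label{lem:fixed}
For every $n$, $R^{(n)}(d)-R^\circ(d)\to0$ as $d\to0$.
\end{lemma}

\subsection{Rotated Lattice Codes}

The second lemma gives the coding scheme. Reducing all observations modulo
a common lattice is the idea of Krithivasan and Pradhan~\cite{KP},
following K\"orner and Marton~\cite{KM}. The added ingredient is the
rotation. For a complex vector $\m c$ with $|c_k|=1$ for all $k$, define
\begin{align*}
\mathcal E(\m c)&=\m c^*\m A\m c,\\
\sigma^2(\m c)&=\max_{k<L}\big[K_{kk}+K_{k+1,k+1}
-2K_{k,k+1}\,\mathrm{Re}(c_k\bar c_{k+1})\big].
\end{align*}

\begin{lemma}
\label{lem:lattice}
If $\sum_k\mu_kc_k=0$, then for every $q>0$,
\[
R^\star(q\|\m\mu\|^2)\le\frac12\log|\m I+\m K/q|
+\frac12\log\big[(\sigma^2(\m c)+2q)\,\mathcal E(\m c)\big].
\]
\end{lemma}

\begin{proof}
Let $n$ be even and identify $\mathbb R^n$ with $\mathbb C^{n/2}$. Let
$z_1,\dots,z_L$ be independent $N(0,q\m I_n)$ vectors, independent of the
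source. For a lattice $\mathcal L\subset\mathbb R^n$ of covolume $V$, put
\[
x_k=\bar c_k(y_k^n+z_k),\qquad u_k=x_k\bmod\mathcal L,\qquad
\Delta_k=x_{k+1}-x_k .
\]
The $u_k$ are admissible, and they determine each
$\Delta_k\bmod\mathcal L$. Because $\sum_k\mu_kc_k=0$,
\begin{equation}
\sum_k\mu_k(y_k^n+z_k)=\sum_k\mu_kc_kx_k=\sum_{k<L}\theta_k\Delta_k,
\qquad\theta_k=\sum_{j>k}\mu_jc_j .
\label{eq:diffs}
\end{equation}
The real coordinates of $\Delta_k$ are i.i.d.\ Gaussian with variance at
most $\tau=\sigma^2(\m c)+2q$.

\emph{Rate.} Reduction modulo $\mathcal L$ cannot increase differential
entropy. Hence $h(\m u)\le\log V+h(\Delta_1,\dots,\Delta_{L-1})$. The
change of variables from $(y_k^n+z_k)_k$ to
$(x_1,\Delta_1,\dots,\Delta_{L-1})$ preserves volume. With the $\Delta_k$
fixed, the vector $(y_k^n+z_k)_k$ equals $\m c\,x_1$ plus a constant. So
the conditional variance of $x_1$ per real coordinate is
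\[
\big[\m c^*(\m K+q\m I)^{-1}\m c\big]^{-1}\ge1/\mathcal E(\m c).
\]
Also $h(\m u|\m y^n)=L\,h(z_1\bmod\mathcal L)$. Writing
$\delta=\frac1n[h(z_1)-h(z_1\bmod\mathcal L)]\ge0$, we get
\begin{equation}
\frac1nI(\m y^n;\m u)\le\frac12\log|\m I+\m K/q|
+\frac12\log\frac{V^{2/n}\mathcal E(\m c)}{2\pi e}+L\delta .
\label{eq:latrate}
\end{equation}

\emph{Choice of lattice.} Fix $\epsilon>0$ and let
$V=(2\pi e(\tau+2\epsilon))^{n/2}$. By Siegel's mean value
theorem~\cite{Siegel}, there is a random lattice of covolume $V$ such that
$\mathbb E\sum_{\ell\in\mathcal L\setminus\{0\}}f(\ell)=V^{-1}\int f$ for
every measurable $f\ge0$.

Let $\mathcal B$ be the ball of radius $\sqrt{n(\tau+\epsilon)}$. Its
volume is at most $(2\pi e(\tau+\epsilon))^{n/2}$. The decoder takes
$\hat\Delta_k$ to be the point of $\Delta_k+\mathcal L$ in $\mathcal B$ if
there is exactly one, and zero otherwise. On average over $\mathcal L$,
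\[
\Pr(\hat\Delta_k\ne\Delta_k)\le\Pr(\Delta_k\notin\mathcal B)
+\mathrm{vol}(\mathcal B)/V\to0\quad\text{as }n\to\infty.
\]

If $p$ is the density of $z_1$, then $z_1\bmod\mathcal L$ has density
$\sum_{\ell\in\mathcal L}p(\cdot+\ell)$. By Jensen's inequality, the
average of $\delta$ over $\mathcal L$ is at most
\[
\frac1n\mathbb E\log\Big(1+\frac1{Vp(z_1)}\Big).
\]
This tends to zero, because $-\frac1n\log(Vp(z_1))$ converges in $L^1$ to
$\frac12\log\frac q{\tau+2\epsilon}<0$. So we can choose lattices for
which $\delta$ and the error probabilities all tend to zero.

\emph{Distortion.} Estimate $\m\mu^T\m y^n$ by
$\sum_k\theta_k\hat\Delta_k$. If there is no decoding error, then by
\eqref{eq:diffs} the estimation error is $\sum_k\mu_kz_k$. The estimate
always has norm $O(\sqrt n)$. By the Cauchy--Schwarz inequality, decoding
errors therefore add only $o(1)$ to the distortion $q\|\m\mu\|^2$. Apply
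Proposition~\ref{prop:bt}, let $n\to\infty$, and then let $\epsilon\to0$.
\end{proof}

If all entries of $\m\mu$ are equal and $d=q\|\m\mu\|^2$, then
$R^\circ(d)=\frac12\log|\m K/q|$. In that case the choice
$c_k=e^{2\pi\mathrm ik/L}$ satisfies the hypothesis of the lemma, and
\begin{equation}
\liminf_{d\to0}\big[R^\circ(d)-R^\star(d)\big]
\ge-\frac12\log\big[\sigma^2(\m c)\mathcal E(\m c)\big].
\label{eq:gain}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Put $\phi=2\pi/L$ and $c_k=e^{\mathrm ik\phi}$. Then
\[
\sigma^2(\m c)=2-2\rho\cos\phi\le\frac2L+\frac{4\pi^2}{L^2}.
\]
For this source,
$\m c^*\m A\m c=|c_1|^2+\sum_{k<L}|c_{k+1}-\rho c_k|^2/(1-\rho^2)$. Now
$|e^{\mathrm i\phi}-\rho|^2\le(1+4\pi^2)/L^2$ and
$1-\rho^2=(2L-1)/L^2$. Hence
\[
\mathcal E(\m c)\le1+\frac{(L-1)(1+4\pi^2)}{2L-1}\le\frac{3+4\pi^2}2 .
\]
The product of the two bounds is less than $42.5(L+20)/L^2$. Part (a)
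follows from \eqref{eq:gain} and Lemma~\ref{lem:fixed}. Part (b) uses the
same construction with a square lattice in the plane. The details are in
Appendix~\ref{app:two}.
\end{proof}

\section{Individual Distortion Constraints}
\label{sec:indiv}

We now return to the classical problem, in which the targets are the
sources themselves.

\begin{theorem}
\label{thm:indiv}
For every $\Gamma>0$ there are a totally positive source and individual
distortion constraints for which the least sum rate in $\RD_1$ exceeds the
least sum rate in $\RD^\star$ by at least $\Gamma$.
\end{theorem}

\begin{proof}
\emph{Step 1: a CEO problem.} Let $x\sim N(0,L)$, and let
$y_k=x+\nu_k$ for $1\le k\le L$. The noise $\m\nu$ is independent of $x$
and is a Gauss--Markov chain whose inverse covariance $\m M$ is given by
\[
\m a^T\m M\m a=\sum_{k<L}(a_{k+1}-a_k)^2+L^{-2}\sum_ka_k^2 .
\]
Since $\m M\m 1=L^{-2}\m 1\ge0$, the vector $(x,\m y)$ is totally
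positive. We have $\Var(x|\m y)=L/2$ and
$\mathbb E[x|\m y]=\m\mu^T\m y$, where $\m\mu=\m1/(2L)$. So estimating $x$
to distortion $L/2+d$ is the $\m\mu$-sum problem with distortion $d$.

Take $c_k=e^{2\pi\mathrm ik/L}$. Since $\m A\preceq\m M$, we have
$\mathcal E(\m c)\le(4\pi^2+1)/L$. The form of $\m M$ gives
$\Var(\nu_j-\nu_k)\le|j-k|$. The average of the $\nu_k$ has variance $L$
and is uncorrelated with their differences. Hence $K_{kk}\le3L$, and
\[
\sigma^2(\m c)\le1+3L(2\pi/L)^2=1+12\pi^2/L .
\]
By \eqref{eq:gain}, we can fix $L$ and then $d$ so that
$R^\circ(d)-R^\star(d)\ge\Gamma+1$. In view of Corollary~\ref{cor:asym},
this already proves the gap for the CEO problem.

\emph{Step 2: additional sources.} Add $N$ encoders that observe
$y_j'=x+\nu_j'$. The $\nu_j'$ are independent of each other and of
everything else, and are Gaussian with variance $S=\sqrt N$. The source
$(\m y,\m y')$ is a subvector of the totally positive vector
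$(x,\m y,\m y')$, so it is totally positive. Require distortion $S+L/2+d$
for each $y_j'$, and distortion $K_{kk}$ for each $y_k$. These constraints
can be met with sum rate $R^\star(d)$. The new encoders stay silent, and
the decoder uses its estimate of $x$ for every $y_j'$.

\emph{Step 3: the Berger--Tung sum rate.} By Theorem~\ref{thm:main} we
need only consider mixtures of Gaussian test channels. Take one such
channel, with outputs $(\m u,\m u')$ and parameters $\lambda_j'$ for the
new encoders. Put $\xi_j=S\lambda_j'/(1+S\lambda_j')$. Its sum rate is at
least
\[
I(\m y;\m u)+\sum_jI(y_j';u_j'|x)\ge I(\m y;\m u)+\tfrac12\sum_j\xi_j .
\]

Let $v=\Var(x|\m u)$ and $v'=\Var(x|\m u,\m u')$. Then
$1/v'=1/v+\sum_j\xi_j/S$, and so $v'\ge v-L^2\sum_j\xi_j/S$. Also
\[
\Var(y_j'|\m u,\m u')=S(1-\xi_j)+(1-\xi_j)^2v'\ge S+v'-(S+2L)\xi_j .
\]
The average distortion of the new sources is therefore at least
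$S+v-\eta\sum_j\xi_j$, where $\eta=L^2/S+(S+2L)/N$.

Now consider a mixture that has sum rate $R$ and meets the constraints.
The average of $I(\m y;\m u)$ over the mixture is at most $R$. The average
of $v$ is at most $L/2+d+2\eta R$. Corollary~\ref{cor:asym} gives
$R\ge R^\circ(d+2\eta R)$, and this inequality persists under limits.
Since $\eta\to0$ as $N\to\infty$, it forces $R\ge R^\circ(d)-1$ when $N$
is large. Hence $R-R^\star(d)\ge\Gamma$.
\end{proof}

\section{Concluding Remarks}
\label{sec:remarks}

For two encoders, a sign condition makes Gaussian auxiliaries optimal and
also makes the inner bound tight. We have shown that the first property
holds for any number of totally positive sources, and that the second
does not. Two points deserve comment.

\subsection{An Extremal Result That Does Not Tensorize}

In one dimension, separate observations of a totally positive source leave
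all conditional covariances nonnegative. Errors in different components
cannot cancel in a sum, so the decoder cannot learn the sum without
learning every component.

With two samples per letter this is no longer so. The scheme of
Lemma~\ref{lem:lattice} leaves the decoder unable to detect a shift of the
form $(c_k\ell)_k$ with $\ell\in\mathcal L$. Neighboring components of
this shift are almost parallel, so the source distribution does not rule
it out. Yet its components sum to zero, so it causes no distortion. The
rate needed to resolve it is saved. A real shift that sums to zero must
change sign, and so cannot be both large and slowly varying. This explains
why the gain requires complex multipliers and many encoders.

\subsection{The Rate Region}

We have no converse that matches Lemma~\ref{lem:lattice}, and we do not
claim that $\frac12\log L$ is the full gain. The number $58$ in
Theorem~\ref{thm:sum} has not been optimized.

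In both of our examples, the graphical model of the sources together with
the target contains cycles. Our results therefore do not decide whether
$\RD^\star=\RD_1$ for Gauss--Markov trees with constraints on several
nodes. Theorem~\ref{thm:main} does identify $\RD_1$ in that case. What
remains is to decide whether it tensorizes.

\appendix

\section{Proof of Lemma~\ref{lem:fixed}}
\label{app:fixed}

The Gaussian test channel with $\lambda_i=L\mu_i^2/d$ has distortion at
most $d$ and sum rate $R^\circ(d)+o(1)$. It remains to prove a matching
lower bound. Fix $n$, and let $(t,\m u)$ be admissible with distortion at
most $d$.

\emph{The decoder learns every component.} Let $\m y^n$ and
$\tilde{\m y}^n$ be conditionally independent copies given $(\m u,t)$, and
put $\delta_i=y_i^n-\tilde y_i^n$. Then
$\mathbb E\|\sum_j\mu_j\delta_j\|^2\le2nd$. The conditional density of
each copy is the Gaussian density times a product of factors, one for each
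encoder. Exchanging $y_i^n$ with $\tilde y_i^n$ therefore multiplies the
joint conditional density by
\[
\exp\Big(\sum_{j\ne i}A_{ij}\langle\delta_i,\delta_j\rangle\Big).
\]

Let $\mathcal H$ be the event that all $2L$ vectors have norm at most $r$.
This event is invariant under the exchange. On it, the factor above and
its reciprocal are bounded by a constant $\kappa$ that depends only on $r$
and $\m A$. The exchange replaces $\delta_i$ by $-\delta_i$, so
\[
\mathbb E\Big[\Big\|\sum_j\mu_j\delta_j-2\mu_i\delta_i\Big\|^2
1_{\mathcal H}\Big]\le2\kappa nd .
\]
It follows that
$\mu_i^2\,\mathbb E[\|\delta_i\|^21_{\mathcal H}]\le(\kappa+1)nd$.

Each copy has the fixed Gaussian law of the source. By the Cauchy--Schwarz
inequality, $\mathbb E[\|\delta_i\|^21_{\mathcal H^c}]\to0$ as
$r\to\infty$, uniformly in $(t,\m u)$. Letting $d\to0$ and then
$r\to\infty$, we conclude that
\begin{equation}
\mathbb E\big\|\m y^n-\mathbb E[\m y^n|\m u,t]\big\|^2\to0
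\quad\text{as }d\to0,
\label{eq:learn}
\end{equation}
uniformly over the admissible collections with distortion at most $d$.

\emph{The rate.} As in~\cite{WTV}, we add a variable that makes the
sources conditionally independent. Choose $g>0$ with
$\m K\succ g\m I$. Write $\m y^n=\m x^n+\m z^n$, where $\m z^n$ is white
Gaussian noise of variance $g$ independent of $\m x^n$. Couple these
variables so that $\m x^n\leftrightarrow\m y^n\leftrightarrow(\m u,t)$ is
a Markov chain.

Given $(\m x^n,\m u,t)$, the vectors $y_i^n$ are independent. If
$\gamma_i$ is the mean-squared error per sample in estimating $y_i^n$ from
$(\m x^n,\m u,t)$, then $\sum_i\mu_i^2\gamma_i\le d$. Thus
\begin{align*}
I(\m y^n;\m u|t)
&=h(\m y^n)-h(\m y^n|\m x^n,\m u,t)-I(\m y^n;\m x^n|\m u,t)\\
&\ge\frac n2\log\frac{|\m K|}{\prod_i\gamma_i}-I(\m y^n;\m x^n|\m u,t)\\
&\ge nR^\circ(d)-I(\m y^n;\m x^n|\m u,t).
\end{align*}
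The vector $\m x^n$ is a fixed linear function of $\m y^n$ plus
nondegenerate Gaussian noise that is independent of $(\m y^n,\m u,t)$. So
the last mutual information is at most a constant times the left side of
\eqref{eq:learn}, and it tends to zero. \qed

\section{Two Letters Suffice}
\label{app:two}

Here we prove Theorem~\ref{thm:sum}(b). Use the construction of
Lemma~\ref{lem:lattice} with $n=2$, $c_k=e^{2\pi\mathrm ik/L}$, and
\[
q=L^{-3},\qquad\mathcal L=a\mathbb Z^2,\qquad a^2=\frac{480\log L}{L}.
\]
Let $\hat\Delta_k$ be the representative of $\Delta_k\bmod\mathcal L$ in
$[-a/2,a/2)^2$.

For large $L$, each coordinate of $\Delta_k$ has variance at most $3/L$.
It falls outside $[-a/2,a/2)$ with probability at most $2L^{-20}$. So the
probability of any decoding error is at most $4L^{-19}$. Since
$|\theta_k|\le1$, the estimate has modulus at most $La$. By the
Cauchy--Schwarz inequality, the distortion is at most
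\[
d_L=q/L+O(L^{-8})=L^{-4}\big(1+O(L^{-4})\big).
\]
Corollary~\ref{cor:asym} now gives
\[
R^{(1)}(d_L)\ge R^\circ(d_L)=\frac12\log|\m K/q|-o(1).
\]

In \eqref{eq:latrate}, $\delta$ is at most the entropy of the integer
nearest to $z/a$, where $z\sim N(0,q)$. Since $a^2/q\ge L^2$, this entropy
is exponentially small in $L$. Also $\tr\m A\le2L^2$, so
\[
\log|\m I+\m K/q|-\log|\m K/q|\le q\,\tr\m A\le2/L .
\]
Finally, $\mathcal E(\m c)$ is bounded. Thus \eqref{eq:latrate} yields
\[
R^{(2)}(d_L)\le\frac12\log|\m K/q|+\frac12\log\frac{\log L}{L}+O(1),
\]
and the claim follows. \qed

\end{document}
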